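# Exactly Truthful Jointly Private Convex Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu, Huang, Roth and Wu showed that convex programs divided among $n$ agents can be solved under joint differential privacy, and that dual prices make the solver approximately truthful. We show that truthfulness can be made exact while losing only logarithmic factors in accuracy.

For packing problems with $k$ resources, including combinatorial auctions with arbitrary bounded valuations, our mechanism is truthful in expectation, jointly private, integral and always feasible. It obtains a $1-\alpha$ fraction of the optimal welfare, up to an exponentially small additive term, once each resource has supply $\tilde O(\sqrt k/(\alpha\varepsilon))$. This supply is necessary even when incentives are ignored. The previous exactly truthful mechanism needed a supply larger by a factor of $\sqrt n$.

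The main idea is to sample prices from the exponential mechanism on the *dual* program. Prékopa's theorem implies that the resulting demands can be implemented truthfully.

## 1 Introduction

Each evening, a city sells the night's slots at its charging stations to the owners of delivery vans. Every slot has limited capacity. An owner needs a combination of slots that fits her route, so her bid reveals where her customers are. The city wants an efficient schedule from which the other owners, even acting together, learn almost nothing about her bid. It also wants honest bids.

The same tension arises elsewhere:

- *Combinatorial auctions.* Bidders have confidential values for bundles of goods, and each good comes in several copies.
- *Routing.* Users with confidential endpoints compete for paths in a capacitated network.
- *Cluster scheduling.* Jobs with confidential values and resource profiles compete for processors and memory.

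Hsu, Huang, Roth and Wu [HHRW16] gave a single algorithm for such problems under *joint differential privacy* [KPRU14]. It computes prices privately and lets each agent respond to them. An agent can move the prices only slightly, so she gains only slightly by lying. However, the gain need not be zero, and their accuracy bounds diverge as the permitted gain tends to zero.

Under standard differential privacy, Huang and Kannan [HK12] showed that exact truthfulness costs nothing. Standard differential privacy is too strict for allocation problems [HHRRW14], so their result does not apply here. Under joint privacy, the best exactly truthful mechanism we know of needs $\sqrt n$ times the supply of the best non-truthful algorithm [HZ18]. We close this gap.

### 1.1 Our Results and Techniques

There are $n$ agents and $k$ coupling constraints. An option $x$ is worth $v_i(x)$ to agent $i$ and consumes $c(x)\in\mathbb R^k$. Total consumption should be at most $b$. We compare against $\mathrm{OPT}$, the optimal *fractional* welfare. In a *packing problem*, values lie in $[0,1]$, consumption lies in $[0,1]^k$, and every $b_j$ is at least $B$.

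**Theorem 1.** *Let $\alpha,\varepsilon,\delta\in(0,1]$, let $\ell=\Theta(\log(2nk/\delta))$, and let $C$ be a large absolute constant. In each setting below there is a mechanism that is exactly truthful in expectation, is ex post individually rational, and is $(\varepsilon,\delta)$-jointly differentially private in both allocations and payments. It assigns each agent a single option.*

*(a) For packing problems with $B\ge C\sqrt k\,\ell^3/(\alpha\varepsilon)$, it is always feasible and has expected welfare at least $(1-\alpha)\mathrm{OPT}-2^{-n}$.*

*(b) For packing problems with $\|c(x)\|_1\le d$, where $1\le d\le k$, and $B\ge C\sqrt d\,\ell^3/(\alpha\varepsilon)$, it is always feasible and has expected welfare at least $\mathrm{OPT}-\alpha n$.*

*(c) For general welfare maximization problems with $\|c(x)\|_2\le\sigma$ and dual bound $\tau$, it has expected welfare at least $\mathrm{OPT}-O(k\tau\sigma\ell^{3/2}/\varepsilon)$ and expected total violation $O(k\sigma\ell^3/\varepsilon)$.*

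*With demand queries and unit-cost real arithmetic, the mechanisms run in expected polynomial time.*

The supplies in (a) and (b) are optimal up to logarithmic factors, even for algorithms with no incentive guarantee (Section 5.2). Part (c) recovers the error bounds of the non-truthful solver of [HHRW16], in expectation and up to logarithmic factors.

As in [HK12, HHRW16], utilities are taken in expectation over the mechanism's coins. We do not obtain truthfulness for every fixing of the coins.

Let $g(\lambda)$ be the dual objective at prices $\lambda\ge0$. Our prices have density proportional to $\exp(-\beta g(\lambda)-R(\lambda))$, for a convex regularizer $R$. Three ideas turn this distribution into a mechanism.

1. **Random prices can be implemented exactly.** An agent's surplus is *jointly* convex in her valuation and the prices. By Prékopa's theorem, integrating out the prices leaves a convex function of her valuation. Her expected demand is a subgradient of this function, which is the condition for truthfulness.

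2. **Averaging can be done privately.** Integration by parts shows that demand is nearly feasible in expectation. Demand at a single price vector may be far from feasible, and many independent samples would reveal too much. We instead average along a stationary Markov chain with small steps. A time-reversal argument shows that average demand is nearly feasible, whether or not the chain has had time to mix.

3. **Rounding can be private and unbiased.** Independent rounding causes violations of order $\sqrt B$, which would force $B\ge1/\alpha^2$. We give a jointly private rounding with error $\tilde O(\sigma/\varepsilon)$ that preserves each agent's distribution exactly.

### 1.2 Related Work

Hsu, Huang, Roth, Roughgarden and Wu [HHRRW14] introduced jointly private allocation. For matchings they obtain welfare $\mathrm{OPT}-\alpha n$ with supply $\tilde O(1/(\alpha^3\varepsilon))$, without truthfulness. Theorem 1(b) needs supply $\tilde O(1/(\alpha\varepsilon))$.

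The closest work after [HHRW16] is by Huang and Zhu [HZ18]. They obtain fractional solutions of welfare $\mathrm{OPT}-\alpha n$ with supply $\tilde O(\sqrt k/(\alpha\varepsilon))$, and they prove a matching lower bound. They also give an online pricing mechanism with supply $\tilde O(\sqrt{kn}/(\alpha\varepsilon))$, which is truthful for every fixing of its coins. Later work improves the running time [HZ19], develops dual mirror descent [CC24], and studies online arrivals [YZMR26]. Even without privacy, online algorithms in random order lose an $\Omega(1/\sqrt B)$ fraction of the optimum [Kle05], whereas Theorem 1(a) has a loss that decays as $1/B$.

Huang and Kannan [HK12] add payments to the exponential mechanism [MT07] over *outcomes*. Their potential is a soft maximum, which is automatically convex. Ours is a soft minimum over *prices*, which is why we need Prékopa's theorem. The link between convexity and truthfulness is due to Rochet [Roc87].

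We use several other known ideas:

- The privacy of regularized exponential mechanisms was studied in [GLL22, GLLST23].
- Our Markov chain is the proximal sampler [LST21]. We analyze it with forward and backward martingales, following [LZ88].
- Our rounding draws on martingale methods for discrepancy [Ban10, ALS21]. Private discrepancy rounding for fair division appears in [Dup26].
- Estimating a payment integral by one random point goes back to [APTT03]. Sacrificing a sample of bidders to learn a price scale appears in [DNS06].
- Scaling all allocations by a common factor follows [LS05]. Bernoulli factories were brought to mechanism design in [DHKN17].

## 2 Preliminaries

### 2.1 Differential Privacy Preliminaries

Two inputs are *$i$-neighbors* if they differ only in agent $i$'s data. A mechanism is *$(\varepsilon,\delta)$-differentially private* if its output laws $Q,Q'$ on any neighbors satisfy $Q'(E)\le e^\varepsilon Q(E)+\delta$ for all events $E$. It is *jointly* differentially private if, on $i$-neighbors, this holds for the combined output of all agents other than $i$.

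We use four standard facts.

**The billboard lemma** [HHRRW14]. Suppose a transcript is $(\varepsilon,\delta)$-differentially private. If each agent's output depends only on the transcript, her own data and independent coins, then the mechanism is $(\varepsilon,\delta)$-jointly private.

**Perturbation.** Changing a mechanism by at most $\eta$ in total variation on every input increases $\delta$ by at most $(1+e^\varepsilon)\eta$.

**Rényi accounting** [Mir17]. Fix $q>1$. Say that a step has *cost* $\kappa$ if, for all neighbors and all histories, its conditional laws satisfy $\mathbb E_Q(dQ'/dQ)^q\le e^{q^2\kappa}$. Costs add under adaptive composition. By Markov's inequality, total cost $3/q^2$ implies $(\varepsilon,e^{3-(q-1)\varepsilon})$-differential privacy. Adding $\mathcal N(0,s^2I)$ to a vector of $\ell_2$-sensitivity $\Delta$ has cost at most $\Delta^2/s^2$.

**Sparse vector** [DR14, §3.6]. There is an $\varepsilon$-private algorithm that scans $J$ queries of sensitivity $1$ against a threshold $t$. Let $a=8\ln(2J/\eta)/\varepsilon$. With probability at least $1-\eta$, every query it passes over is at least $t-a$, and any query it stops at is at most $t+a$.

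### 2.2 Log-Concave Distributions

All densities in this subsection are on $\mathbb R^k_+$. We use two classical results.

**Prékopa's theorem** [Pré73]. If $F(t,\lambda)$ is jointly convex, then $t\mapsto-\ln\int e^{-F(t,\lambda)}d\lambda$ is convex.

**The Brascamp–Lieb inequality** [BL76]. Let $\nu\propto e^{-R-H}$, where $H$ is convex and $R$ is $C^2$ with positive definite Hessian on the open orthant. Then Lipschitz functions $f$ satisfy
$$\mathrm{Var}_\nu f\le\mathbb E_\nu\big[\nabla f^\top(\nabla^2R)^{-1}\nabla f\big].$$

The next consequence is standard [AS94].

**Lemma 2.** *In this setting, suppose $\nabla f^\top(\nabla^2R)^{-1}\nabla f\le K^2$ almost everywhere. Then $\mathbb E_\nu e^{t(f-\mathbb Ef)}\le e^{t^2K^2}$ for $|t|\le1/K$.*

*Proof.* By truncation and Fatou's lemma we may assume that $f$ is bounded, and we may center it. Let $m(t)=\mathbb Ee^{tf}$. Applying Brascamp–Lieb to $e^{tf/2}$ gives $m(t)-m(t/2)^2\le(t^2K^2/4)\,m(t)$. Hence $\ln m(t)\le2\ln m(t/2)+t^2K^2/2$. Iterate this inequality and use $2^j\ln m(t/2^j)\to0$. ∎

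**Lemma 3.** *Let $G$ be convex and continuous, grow at least linearly, and satisfy $\|\nabla G(\lambda)\|=O(1+\|\lambda\|)$. Under the density proportional to $e^{-G}$, for every $j$ and every $\lambda^\circ\ge0$,*
$$\mathbb E\,\partial_jG\ge0,\qquad\mathbb E[\lambda_j\partial_jG]=1,\qquad\mathbb E\,e^{(G(\lambda)-G(\lambda^\circ))/2}\le2^k.$$

*Proof.* Along coordinate $j$ we have $\int_0^\infty\partial_jG\,e^{-G}=e^{-G}|_{\lambda_j=0}$ and $\int_0^\infty\lambda_j\partial_jG\,e^{-G}=\int_0^\infty e^{-G}$. This gives the first two claims. For the third, convexity gives
$$\int e^{-(G(\lambda)+G(\lambda^\circ))/2}d\lambda\le\int e^{-G((\lambda+\lambda^\circ)/2)}d\lambda\le2^k\int e^{-G}.\qquad∎$$

## 3 Private Dual Sampling

**Definition 4.** A *welfare maximization problem* has a public set $X$ of options in a Euclidean space, including a null option $0$. It has a public continuous map $c:X\to\mathbb R^k$ with $c(0)=0$ and $\|c(x)\|_2\le\sigma$, and a public vector $b$.

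Agent $i$'s private *type* is a compact set $S_i\subseteq X$ containing $0$, together with a continuous function $v_i:S_i\to\mathbb R$ with $v_i(0)=0$. We set $v_i=-\infty$ outside $S_i$ and identify the type with $v_i$. The benchmark is
$$\mathrm{OPT}=\max\Big\{\sum_i\mathbb E\,v_i(x_i)\ :\ x_i\text{ is a lottery on }S_i,\ \ \sum_i\mathbb E\,c(x_i)\le b\Big\}.$$

We assume that this program is feasible. We may also assume $b_j\le n\sigma$, since larger bounds are vacuous. For convex programs, Jensen's inequality shows that $\mathrm{OPT}$ is the usual optimum. Private resource requirements are modeled by including the consumption vector in the description of an option.

A mechanism gives agent $i$ an option $\hat x_i$ and charges her $p_i$. It is *truthful* if reporting $v_i$ maximizes $\mathbb E[v_i(\hat x_i)-p_i]$, whatever the others report. It is *ex post individually rational* if a truthful agent always has $v_i(\hat x_i)\ge p_i$.

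At prices $\lambda\in\mathbb R^k_+$, a type $v$ has *surplus*
$$u_v(\lambda)=\max_x\ \big(v(x)-\langle\lambda,c(x)\rangle\big)\ge0.$$
Its *demand* $x_v(\lambda)$ is a maximizer, chosen by a fixed measurable rule. We write $u_i$ and $x_i(\lambda)$ when $v=v_i$. Total demand and the dual objective are
$$z(\lambda)=\sum_ic(x_i(\lambda)),\qquad g(\lambda)=\langle b,\lambda\rangle+\sum_iu_i(\lambda).$$
Each $u_i$ is convex, with gradient $-c(x_i(\lambda))$ almost everywhere. Thus $\nabla g=b-z$ almost everywhere. Weak duality gives $g\ge\mathrm{OPT}$. If all $b_j>0$, Slater's condition gives $\min g=\mathrm{OPT}$.

**Charging Example.** An option is a set of at most $d$ slots, and $c$ is its indicator vector, so $\sigma=\sqrt d$. A van's demand is its favorite charging plan at the posted prices.

### 3.1 Algorithm

Let $\ell=\lceil C_0\ln(2nk/\delta)\rceil$. Call a quantity *negligible* if it is $O((nk\ell)^3e^{-\ell})$. We take the absolute constant $C_0$ large enough that every negligible quantity below is at most $\delta/(200n^2)$. Set
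$$q=\frac{2\ell}\varepsilon,\qquad N=8\ell,\qquad L=\frac1{q\sqrt{N+2}}=\Theta\Big(\frac{\varepsilon}{\ell^{3/2}}\Big).$$

**Definition 5.** A number $\beta>0$ and a continuous convex function $R:\mathbb R_+^k\to[0,\infty)$ are *admissible* if:

1. On the open orthant, $R$ is $C^2$ with positive definite Hessian, and $0\le\partial_jR=O(1+\|\lambda\|)$.
2. The function $\beta\langle b,\lambda\rangle+R(\lambda)$ grows at least linearly.
3. For every type $v$ and every $\lambda$ in the open orthant, the vector $a=c(x_v(\lambda))$ satisfies
$$2\beta\sqrt{a^\top\nabla^2R(\lambda)^{-1}a}\le L.\tag{1}$$

Fix an admissible pair and let $G=\beta g+R$. For $y\in\mathbb R^k$ and $\theta\in[0,1]$, define log-concave densities on $\mathbb R_+^k$ by
$$\pi\propto e^{-G},\qquad\pi(\lambda\mid y)\propto\pi(\lambda)\,e^{-\|\lambda-y\|_2^2/(2h)},\qquad\pi_i^\theta\propto\pi\,e^{\theta\beta u_i}.$$
Note that $\pi_i^1$ does not depend on agent $i$'s report. The remaining parameters are
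$$T=n^2,\quad h=\frac1{4\beta^2\sigma^2q^2T},\quad M=60\ell,\quad\omega=3\sigma q\sqrt M,\quad\Gamma=\frac1{10\sigma\omega\sqrt\ell}.$$

**Algorithm 1: $\mathsf{GibbsPrice}(\beta,R)$.**

1. *Prices.* Draw $\lambda_1\sim\pi$. For $t=1,\dots,T$, draw $y_t\sim\mathcal N(\lambda_t,hI)$ and, if $t<T$, draw $\lambda_{t+1}\sim\pi(\cdot\mid y_t)$.

2. *Rounding.* Give each agent the uniform probability vector $m_i$ on $[T]$. Repeat the following $M$ times.
   - Rank the entries of $m_i$ in decreasing order. Let $E_i$ be the indices of even rank and $O_i$ those of odd rank.
   - Let $\Delta_i(t)=m_i(t)$ on $E_i$, and $\Delta_i(t)=-m_i(t)\,m_i(E_i)/m_i(O_i)$ on $O_i$.
   - Let $w_i=\sum_t\Delta_i(t)\,c(x_i(\lambda_t))$ and $(s_1,\dots,s_n)=\mathsf{Balance}(w_1,\dots,w_n)$.
   - Replace $m_i$ by $m_i+s_i\Delta_i$.

   Finally, draw $t_i\sim m_i$ and assign $\hat x_i=x_i(\lambda_{t_i})$.

3. *Payments.* Draw $\mu_0,\dots,\mu_N$ independently from $\pi$. For each agent $i$:
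   - Draw $\theta$ uniformly from $[0,1]$, and draw $\hat\lambda_i\sim\pi_i^\theta$.
   - Let $F(\lambda)=\theta\big(\beta u_i(\lambda)-\beta u_i(\mu_0)-1\big)$.
   - With probability $\min\{1,e^{-F(\hat\lambda_i)}\}$, scan $\mu_1,\dots,\mu_N$, accepting each $\mu_r$ with probability $\min\{1,e^{F(\mu_r)}\}$. Replace $\hat\lambda_i$ by the first accepted point, if there is one.
   - Charge $p_i=v_i(\hat x_i)-u_i(\hat\lambda_i)$.

**Algorithm 2: $\mathsf{Balance}(w_1,\dots,w_n)$.** Draw independent uniform signs $e_i$ and set $Y_0=0$. For $t=0,\dots,T-1$, draw $Z_t\sim\mathcal N(0,T\omega^2I)$ and set
$$s_{i,t}=e_i-\mathrm{clip}\langle w_i,Y_t\rangle,\qquad Y_{t+1}=Y_t+\frac\Gamma T\Big(\sum_is_{i,t}w_i+Z_t\Big),$$
where $\mathrm{clip}$ projects onto $[-1/3,1/3]$. Return $s_i=\frac3{4T}\sum_ts_{i,t}$.

Since $m_i(E_i)\le m_i(O_i)$, we have $|\Delta_i(t)|\le m_i(t)$, and so $\|w_i\|_2\le\sigma$. Also $\sum_t\Delta_i(t)=0$ and $1/2\le|s_i|\le1$. Hence $m_i$ remains a probability vector.

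### 3.2 Truthfulness

We first identify the distributions that each agent faces.

**Lemma 6.** *The option $\hat x_i$ has the law of $x_i(\lambda)$ for $\lambda\sim\pi$. Given $\theta$, the final point $\hat\lambda_i$ has law $\pi_i^\theta$.*

*Proof.* If $\lambda_t\sim\pi$, then $\pi(\cdot\mid y_t)$ is its conditional law given $y_t$. So $\lambda_{t+1}\sim\pi$, and by induction every $\lambda_t$ has law $\pi$.

Negating all signs and noise in $\mathsf{Balance}$ negates its output. Thus $s_i$ is symmetric given the past, and $m_i$ is a martingale. Given the prices, $t_i$ is therefore uniform. This proves the first claim.

For the second, fix $\theta$ and $\mu_0$. Conditioned on the scan taking place, the initial $\hat\lambda_i$ has density proportional to $\pi e^F\min\{1,e^{-F}\}=\pi\min\{1,e^F\}$. The first accepted $\mu_r$ has the same density, and whether one is accepted is independent of the initial $\hat\lambda_i$. So the replacement preserves the law. ∎

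Fix the reports of the other agents, and define
$$U(v)=-\frac1\beta\ln\mathbb E_{\lambda\sim\pi_i^1}\,e^{-\beta u_v(\lambda)}.$$
This will be agent $i$'s expected utility when she truthfully reports $v$. The next lemma is the central step.

**Lemma 7.** *Let $v,v'$ be types, and let $\pi'$ be the price distribution when agent $i$ reports $v'$. Then*
$$U(v)\ge U(v')+\mathbb E_{\lambda\sim\pi'}\big[v(x_{v'}(\lambda))-v'(x_{v'}(\lambda))\big].$$

*Proof.* Write $D(\lambda)$ for the bracket. If $D=-\infty$ with positive probability, there is nothing to prove. Otherwise $D$ is bounded almost everywhere. For $t\in[0,1]$, with the convention $0\cdot(-\infty)=0$, let
$$u(t,\lambda)=\sup_{x\in X}\ \big((1-t)v'(x)+tv(x)-\langle\lambda,c(x)\rangle\big).$$
This function is finite, nonnegative and jointly convex. Indeed, for $0<t<1$, only options on which both valuations are finite contribute to the supremum. Each of them contributes an affine function of $(t,\lambda)$ that lies below $u$ on all of $[0,1]\times\mathbb R^k_+$. At $t=0$ and $t=1$, the function $u$ is convex in $\lambda$.

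Since $\pi_i^1$ is log-concave, Prékopa's theorem shows that
$$\psi(t)=-\frac1\beta\ln\mathbb E_{\pi_i^1}e^{-\beta u(t,\lambda)}$$
is convex. Its endpoint values are $\psi(0)=U(v')$ and $\psi(1)=U(v)$.

Taking $x=x_{v'}(\lambda)$ in the supremum gives $u(t,\lambda)\ge u(0,\lambda)+tD(\lambda)$. Since $\pi'\propto\pi_i^1e^{-\beta u(0,\cdot)}$, we obtain
$$\psi(1)-\psi(0)\ \ge\ \frac{\psi(t)-\psi(0)}t\ \ge\ -\frac1{\beta t}\ln\mathbb E_{\pi'}e^{-\beta tD}.$$
The right side tends to $\mathbb E_{\pi'}D$ as $t\downarrow0$. ∎

**Theorem 8.** *$\mathsf{GibbsPrice}$ is truthful and ex post individually rational.*

*Proof.* Suppose agent $i$ has type $v$ and reports $v'$. By Lemma 6,
$$\mathbb E\,u_{v'}(\hat\lambda_i)=\frac1\beta\int_0^1\frac d{d\theta}\ln\mathbb E_{\pi_i^1}e^{-(1-\theta)\beta u_{v'}}\,d\theta=U(v').$$
Her expected utility is therefore $U(v')+\mathbb E[v(\hat x_i)-v'(\hat x_i)]$. By Lemmas 6 and 7, this is at most $U(v)$, with equality when $v'=v$. Her realized utility under a truthful report is $u_v(\hat\lambda_i)\ge0$. ∎

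**Remark.** In packing problems, payments lie in $[-1,1]$. Applying Lemma 7 with $v=0$ on the reported feasible set shows that expected payments are nonnegative. Truthfulness also holds if options outside $S_i$ are worth $0$ instead of $-\infty$, as in [HHRW16], because this does not change the surplus when $c\ge0$.

### 3.3 Privacy

**Theorem 9.** *$\mathsf{GibbsPrice}$ is $(\varepsilon,\delta')$-jointly differentially private for a negligible $\delta'$.*

*Proof.* Let the transcript consist of all $\lambda_t$, $y_t$ and $\mu_r$, together with the signs and the vectors $Y_t$ from every call to $\mathsf{Balance}$.

Suppose agent $i$'s type changes from $v$ to $v'$, and put $f=\beta(u_v-u_{v'})$. For a draw from $\pi$ or from $\pi(\cdot\mid y)$, the likelihood ratio is $e^f/\mathbb Ee^f\le e^{f-\mathbb Ef}$. The costs are as follows.

- By (1) and Lemma 2, each of the $N+2$ draws from $\pi$ costs $L^2$.
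- Apply Lemma 2 with the quadratic $\|\lambda-y\|_2^2/(2h)$ in the role of $R$. Each draw from $\pi(\cdot\mid y)$ then costs $4\beta^2\sigma^2h=1/(q^2T)$.
- Given the transcript so far, each agent's term $s_{j,t}w_j$ depends only on her own type and has norm at most $4\sigma/3$. So each of the $MT$ updates of $Y$ costs at most $9\sigma^2/(T\omega^2)=1/(q^2MT)$.

The other steps cost nothing. The total is at most $3/q^2$, so the transcript is $(\varepsilon,e^{3-\ell})$-differentially private.

Consider the variant of the mechanism that always performs the scan in step 3, and uses $\mu_0$ if no point is accepted. It is jointly private by the billboard lemma. It remains to show that the two mechanisms differ with negligible probability.

Fix an agent, and now let $f=\beta(u_i-\mathbb E_\pi u_i)$. Lemma 2 applies with $K=L/2$. Since $\mathbb E_\pi e^{\theta f}\ge1$, for every $\theta\in[0,1]$ we have
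$$\pi_i^\theta(f>1/2)\le e^{-1/(2L)}\,\mathbb E_\pi e^{(\theta+1/L)f}\le e^{1-1/(2L)}\le e^{-\ell}.$$
Likewise $\pi(f<-1/2)\le e^{-\ell}$.

So, except with probability $3e^{-\ell}$, we have $|f(\mu_0)|\le1/2$ and $f(\hat\lambda_i)\le1/2$ for the initial $\hat\lambda_i$. In that case $F(\hat\lambda_i)\le0$, and the scan takes place. Each $\mu_r$ is then accepted independently with probability at least $e^{-2}(1-e^{-\ell})\ge1/8$. All $N$ points are rejected with probability at most $e^{-\ell}$. A union bound over the agents completes the proof. ∎

### 3.4 Accuracy

**Lemma 10 (Welfare).** *Consider any feasible profile of lotteries, with welfare $V^*$ and expected consumption $z^*\le b$. The expected welfare of $\mathsf{GibbsPrice}$ is at least $V^*-k/\beta$. In a packing problem it is at least $V^*-\beta^{-1}\sum_jz_j^*/b_j$.*

*Proof.* For every $\lambda$,
$$\sum_iv_i(x_i(\lambda))=\sum_iu_i(\lambda)+\langle\lambda,z(\lambda)\rangle\ge V^*+\langle\lambda,z(\lambda)-z^*\rangle.$$
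By Lemma 6, the expected welfare is the expectation of the left side under $\pi$. Lemma 3 and $\partial_jR\ge0$ give
$$\mathbb E[\lambda_jz_j(\lambda)]\ge b_j\mathbb E\lambda_j-1/\beta.\tag{2}$$
Summing over $j$ proves the first claim.

In a packing problem the left side of (2) is nonnegative. So (2) remains true when its right side is multiplied by $z_j^*/b_j\in[0,1]$. Summing again proves the second claim. ∎

Write $\mathbb E_t$ for expectation conditioned on $y_t$, and define the random vector
$$\rho=\frac1{\beta T}\sum_{t=1}^T\mathbb E_t\nabla R(\lambda_t).$$

**Lemma 11 (Averaging).** *Except with negligible probability, in every coordinate,*
$$\frac1T\sum_tz(\lambda_t)\le b+\rho+O(\sigma\ell^2/\varepsilon).$$

*Proof.* The first claim of Lemma 3, applied to $\pi(\cdot\mid y_t)$, gives
$$\beta\big(b-\mathbb E_tz(\lambda_t)\big)+\mathbb E_t\nabla R(\lambda_t)+(\mathbb E_t\lambda_t-y_t)/h\ge0.$$
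Therefore $\frac1T\sum_tz(\lambda_t)-b-\rho$ is at most
$$\frac1T\sum_t\big(z(\lambda_t)-\mathbb E_tz(\lambda_t)\big)+\frac1{\beta hT}\sum_t(\mathbb E_t\lambda_t-\lambda_t)+\frac1{\beta hT}\sum_t(\lambda_t-y_t).$$

By the Markov property, the law of $\lambda_t$ given the whole future $(y_t,\lambda_{t+1},y_{t+1},\dots)$ is $\pi(\cdot\mid y_t)$. So the first two sums are martingales when read *backward* in time. Fix a coordinate. Each of the following bounds fails with probability at most $e^{-\ell}$.

- The first sum has increments of size at most $2n\sigma$. By Azuma's inequality and $T=n^2$, the first term is at most $2\sigma\sqrt{2\ell}$.
- Lemma 2 applies conditionally to each increment of the second sum, with $K=\sqrt h$. The moment generating function of the sum at $1/\sqrt{hT}$ is thus at most $e$. So the sum is at most $(\ell+1)\sqrt{hT}$.
- The third sum is a centered Gaussian of variance $hT$, so it is also at most $(\ell+1)\sqrt{hT}$.

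Since $1/(\beta\sqrt{hT})=2\sigma q$, a union bound over the coordinates proves the lemma. ∎

**Lemma 12 (Rounding).** *Except with negligible probability,*
$$\Big\|\sum_ic(\hat x_i)-\frac1T\sum_tz(\lambda_t)\Big\|_\infty=O(\sigma\ell^3/\varepsilon).$$

*Proof.* We show that each round barely changes total consumption, and that after $M$ rounds every $m_i$ is nearly a point mass.

*One round.* Let $W$ have columns $w_i$, let $\mathbf e=(e_1,\dots,e_n)$, and put $J=I-(\Gamma/T)WW^\top$. Then $0\preceq J\preceq I$, because $\Gamma n\sigma^2/T\le1$. Without clipping, the recursion in $\mathsf{Balance}$ has the solution
$$Y_t=H_tW\mathbf e+\frac\Gamma T\sum_{r<t}J^{t-1-r}Z_r,\qquad H_t=\frac\Gamma T\sum_{r<t}J^r.$$
On an eigenvector of $WW^\top$ with eigenvalue $a$, the matrix $H_t$ has eigenvalue at most $\min\{\Gamma,1/a\}$. So $\|H_tW\|^2\le\Gamma$. In every fixed unit direction, $Y_t$ is therefore subgaussian with variance proxy
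$$\Gamma+\Gamma^2\omega^2\le2\Gamma^2\omega^2=\frac1{50\sigma^2\ell},$$
where we used $\Gamma\omega^2\ge1$.

It follows that $\Pr[|\langle w_i,Y_t\rangle|>1/3]\le2e^{-\ell}$. Except with negligible probability, the clipped and unclipped processes thus coincide. Telescoping gives
$$\sum_is_iw_i=\frac34\Big(\frac{Y_T}\Gamma-\frac1T\sum_tZ_t\Big).$$
Except with negligible probability, every coordinate of this vector is $O(\omega\sqrt\ell)$ in absolute value. Over all $M$ rounds, $\sum_{i,t}m_i(t)\,c(x_i(\lambda_t))$ moves by $O(M\omega\sqrt\ell)=O(\sigma\ell^3/\varepsilon)$.

*Convergence.* Let $\Phi_i=\sum_t\sqrt{m_i(t)}-1$. Since $s_i$ is symmetric and $|s_i|\ge1/2$,
$$\mathbb E\sqrt{1+s_i}\le\frac{\sqrt{3/2}+\sqrt{1/2}}2\le\frac{29}{30}.$$
So the terms of $\Phi_i$ indexed by $E_i$ shrink by this factor in expectation. By concavity, the other terms do not grow in expectation.

The terms indexed by $E_i$ sum to at least half the sum of all terms but the largest, and hence to at least $\Phi_i/2$. Each round thus multiplies $\mathbb E\Phi_i$ by at most $59/60$. At the end, $\mathbb E\Phi_i\le ne^{-\ell}$.

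All entries of $m_i$ but the largest are at most $1/2$. Writing $\Phi_i=\sum_t(\sqrt{m_i(t)}-m_i(t))$, we get $1-\max_tm_i(t)\le3\Phi_i$. So, except with negligible probability, every agent draws her largest entry and $\sum_i(1-\max_tm_i(t))\le1$. The final draws then change total consumption by at most $2\sigma$. ∎

**Theorem 13.** *There is a $\zeta=O(\sigma\ell^3/\varepsilon)$ such that, except with negligible probability,*
$$\sum_ic(\hat x_i)\le b+\rho+\zeta\mathbf 1.$$
*Here $\rho\ge0$ and $\mathbb E\rho=\mathbb E_\pi\nabla R/\beta$. Moreover, suppose that for some $r>0$,*
$$\mathbb E_\pi\Big(\frac{\|\nabla R(\lambda)\|_\infty}{\beta r}-1\Big)_+\quad\text{is negligible.}\tag{3}$$
*Then, except with negligible probability, no constraint is violated by more than $2r+\zeta$.*

*Proof.* The first part combines Lemmas 11 and 12 with the fact that each $\lambda_t$ has law $\pi$. For the second, Jensen's inequality bounds $\mathbb E(\|\rho\|_\infty/r-1)_+$ by the quantity in (3). Markov's inequality then bounds $\Pr[\|\rho\|_\infty>2r]$ by the same quantity. ∎

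## 4 Examples

We now choose $\beta$ and $R$ for the three parts of Theorem 1.

| Problems | Regularizer | Guarantee |
|---|---|---|
| Programs with dual bound $\tau$ | quadratic | loss $\tilde O(k\tau\sigma/\varepsilon)$, total violation $\tilde O(k\sigma/\varepsilon)$ |
| $d$-demand allocation, routing on paths of length at most $d$, matching ($d=1$) | entropic | loss $\alpha n$ with supply $\tilde O(\sqrt d/(\alpha\varepsilon))$ |
| Combinatorial auctions, multi-dimensional knapsack | squared $p$-norm | loss $\alpha\,\mathrm{OPT}+2^{-n}$ with supply $\tilde O(\sqrt k/(\alpha\varepsilon))$ |

For packing problems we may assume $B\le n$, since otherwise everyone can receive her favorite option for free. We reserve $\xi=C_1\sigma\ell^3/\varepsilon$ units of each resource. Here $C_1$ is a large absolute constant, chosen in particular so that
$$\xi\ge\zeta+256\ell\sigma/L.$$
We assume $B\ge2\xi$ and run $\mathsf{GibbsPrice}$ with supply $b'=b-\xi\mathbf 1$. Since $b'\ge(1-\xi/B)b$, mixing an optimal solution with the null option shows that the reserve costs at most $(\xi/B)\mathrm{OPT}$.

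### 4.1 Programs with a Dual Bound

We call $\tau$ a *dual bound* if $g(\lambda^*)=\mathrm{OPT}$ for some $\lambda^*\in[0,\tau]^k$. By the minimax theorem, this is the condition of [HHRW16] that each unit of total violation gains at most $\tau$ in welfare.

**Corollary 14.** *With $R=\|\lambda\|_2^2/(2\tau^2)$ and $\beta=L/(2\sigma\tau)$, $\mathsf{GibbsPrice}$ satisfies Theorem 1(c).*

*Proof.* The pair is admissible, and Lemma 10 bounds the welfare loss by $k/\beta=2k\sigma\tau/L$.

Lemma 3 gives $\mathbb E\langle\lambda-\lambda^*,\nabla G\rangle\le k$. Convexity gives $\langle\lambda-\lambda^*,\nabla g\rangle\ge0$. Hence
$$\mathbb E\|\lambda\|_2^2\le k\tau^2+\tau\sqrt k\,\big(\mathbb E\|\lambda\|_2^2\big)^{1/2},$$
and so $\mathbb E\|\lambda\|_2^2\le4k\tau^2$. Therefore $\mathbb E\|\rho\|_1=\mathbb E\|\lambda\|_1/(\beta\tau^2)\le4k\sigma/L$.

Now apply Theorem 13. On its negligible failure event, the total violation is at most $2nk\sigma$. ∎

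### 4.2 The $d$-Demand Allocation Problem

Consider a packing problem with $\|c(x)\|_1\le d$, and take $\sigma=\sqrt d$.

**Corollary 15.** *Let $\beta=L\sqrt d$ and $R(\lambda)=8d\sum_j\int_0^{\lambda_j}\ln(1+sd)\,\mathrm ds$. Then $\mathsf{GibbsPrice}$ with supply $b'$ has expected welfare at least $\mathrm{OPT}-2(\xi/B)n$. Its output is feasible for $b$ except with negligible probability.*

*Proof.* A demanded bundle $a$ has price $\langle\lambda,a\rangle\le1$, because surplus is nonnegative. Thus
$$a^\top(\nabla^2R)^{-1}a=\frac1{8d}\sum_ja_j^2\Big(\lambda_j+\frac1d\Big)\le\frac1{4d}.$$
This gives (1), and the other conditions for admissibility are immediate.

Any solution has $\sum_jz_j^*\le dn$, and $b_j'\ge B/2$. By Lemma 10, the welfare loss is at most $(\xi/B)\mathrm{OPT}+2dn/(B\beta)\le2(\xi/B)n$.

For feasibility, (2) gives $b_j'\mathbb E\lambda_j\le n+1/\beta$. Since $b_j'\ge\xi\ge\max\{1,1/\beta\}$, we have $\mathbb E\lambda_j\le n+1$. With $r=8\ell\sqrt d/L$, the quantity in (3) is at most
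$$\sum_j\mathbb E\big(\ln(1+d\lambda_j)-\ell\big)_+\le e^{-\ell}\sum_j(1+d\,\mathbb E\lambda_j),$$
which is negligible. Finally, $2r+\zeta\le\xi$, so the reserve covers the violation. ∎

**Charging Example.** A capacity of $\tilde O(\sqrt d/(\alpha\varepsilon))$ per slot suffices. The numbers of vans and slots enter only through logarithms.

### 4.3 General Packing

Now take $\sigma=\sqrt k$. A multiplicative guarantee requires $\beta$ to match the unknown scale of the prices. We first show that any sufficiently large scale gives feasibility, and then choose a scale truthfully and privately.

Call an agent *$P$-large* if $u_i(0)>P$, and *$P$-small* otherwise. Write $\mathrm{OPT}(I,b)$ for the optimum with agent set $I$ and supply $b$. Define
$$\varphi(I,b,P)=\#\{P\text{-large agents in }I\}+\frac1P\,\mathrm{OPT}(\{P\text{-small agents in }I\},b).$$
Adding an agent increases $\varphi$ by an amount in $[0,1]$. So $\varphi$ is monotone in $I$ and has sensitivity $1$.

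**Lemma 16.** *Let $p=1+1/(1+\ln k)$. For every $P>0$, the pair*
$$\beta=L\sqrt k/P,\qquad R(\lambda)=16\ell k\,\|\lambda\|_p^2/P^2$$
*is admissible. If $\varphi(I,b,P)\le B/4$, then $\mathsf{GibbsPrice}$ on $I$ with supply $b'$ is feasible for $b$ except with negligible probability.*

*Proof.* For $1<p\le2$, the Hessian of $\frac12\|\cdot\|_p^2$ dominates $(p-1)\|\cdot\|_p^2$ as a quadratic form [BCL94]. The conjugate exponent is $p^*=2+\ln k$, so $\|a\|_{p^*}\le e$ for $a\in[0,1]^k$. Hence
$$a^\top(\nabla^2R)^{-1}a\le\frac{e^2(1+\ln k)P^2}{32\ell k}\le\frac{P^2}{4k},$$
which gives (1). Also $0\le\partial_jR\le32\ell k\|\lambda\|_1/P^2$, and the remaining conditions are immediate.

Take $r=128\ell\sqrt k/L$, so that $2r+\zeta\le\xi$. To verify (3), it suffices to show that $\mathbb E(\|\lambda\|_1/P-4)_+$ is negligible.

Let $\lambda^\circ$ minimize the dual objective of the small agents with supply $b$. That minimum is at most $PB/4$, so $\|\lambda^\circ\|_1\le P/4$ and $R(\lambda^\circ)\le\ell k$.

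Let $V$ be the sum of $u_i(0)$ over the large agents. There are at most $B/4$ of them, and each satisfies $u_i(0)-\|\lambda\|_1\le u_i(\lambda)\le u_i(0)$. The dual objective for $I$ with supply $b'$ therefore satisfies
$$g(\lambda)\ge V+\frac B4\|\lambda\|_1,\qquad g(\lambda^\circ)\le V+\frac{PB}4.$$
Put $A=\beta BP/8$, which is at least $\ell k$. Then $(G(\lambda)-G(\lambda^\circ))/2\ge A(\|\lambda\|_1/P-2)$. By the third claim of Lemma 3,
$$\mathbb E(\|\lambda\|_1/P-4)_+\le\mathbb E\,e^{A(\|\lambda\|_1/P-4)}\le2^ke^{-2A}\le e^{-\ell}.\qquad∎$$

**Algorithm 3: $\mathsf{ScaledPrice}$.**

1. Put each agent in a sample $I_0$ independently with probability $\gamma=\xi/B$. Sampled agents receive the null option and pay nothing.
2. Run sparse vector with threshold $\xi/32$ on the queries $\varphi(I_0,\gamma b,P)$, for $P=2^{-2n},2^{-2n+1},\dots,2^n$ in this order. Let $P$ be the scale at which it stops, or $2^n$ if it does not stop.
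3. Run $\mathsf{GibbsPrice}$ on the remaining agents, with supply $b'$ and the pair from Lemma 16. All parameters are computed from the original $n$.

**Corollary 17.** *$\mathsf{ScaledPrice}$ is truthful, ex post individually rational, and $(\varepsilon,\delta')$-jointly private for a negligible $\delta'$. It is feasible except with negligible probability. Its expected welfare is at least $(1-4\xi/B)\mathrm{OPT}-2^{-n}$.*

*Proof.* *Incentives and privacy.* Condition on $I_0$. A sampled agent cannot affect her own outcome, and she affects the others only through the $\varepsilon$-private scale $P$. Any other agent cannot affect $P$, so Theorems 8 and 9 apply to her.

*Feasibility.* Except with negligible probability, sparse vector has error at most $\xi/64$. It then stops, because the last query is at most $1$. The chosen query is less than $\xi/16$, and all earlier queries are at least $\xi/64$.

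Fix a scale with $\varphi([n],b,P)>B/4$, and fix optimal lotteries for its small agents. Give each large agent weight $1$. Give each small agent a weight equal to her expected value divided by $P$. These weights lie in $[0,1]$ and sum to more than $B/4$.

By Chernoff bounds, except with probability $(k+1)e^{-\xi/32}$, the sampled weight is at least $\xi/8$ and the sampled lotteries consume at most $2\gamma b$. Halving these lotteries shows that $\varphi(I_0,\gamma b,P)\ge\xi/16$. By a union bound over the scales, no such scale is chosen, except with negligible probability. Monotonicity of $\varphi$ and Lemma 16 now give feasibility.

*Welfare.* Suppose sparse vector is accurate and $P>2^{-2n}$. Then $\varphi(I_0,\gamma b,P/2)\ge\xi/64$, so one of its two terms is at least $\xi/128$. Any $\lceil\xi/128\rceil$ agents can be served together within supply $\gamma b$. In either case, therefore,
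$$\mathrm{OPT}(I_0,\gamma b)\ge P\xi/256.$$

Weak duality at optimal prices for the full problem gives $\mathbb E\,\mathrm{OPT}(I_0,\gamma b)\le\gamma\,\mathrm{OPT}$. The loss in Lemma 10 is $k/\beta=P\sqrt k/L\le P\xi/256$. Its expectation on the event that sparse vector is accurate is thus at most
$$\gamma\,\mathrm{OPT}+\xi2^{-2n}\le\gamma\,\mathrm{OPT}+2^{-n}.$$
Discarding the sample, reserving supply, and the negligible chance of an inaccurate scan each cost at most a further $\gamma\,\mathrm{OPT}$. ∎

## 5 Exact Feasibility and Optimality

### 5.1 Achieving Exact Feasibility

Our packing mechanisms are still infeasible with negligible probability. Simply discarding those runs could break exact truthfulness, because their probability depends on the reports. We compensate by occasionally serving a single agent.

Let $\mathcal A$ be the mechanism of Corollary 15 or 17. Let $\eta\le\delta/(200n^2)$ be its probability of infeasibility on the current reports. Put $\kappa=\delta/(100n)$ and $K=n(1-\kappa)/\kappa$, so that $K\eta\le1/2$.

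**Algorithm 4: $\mathsf{Repair}(\mathcal A)$.**

- With probability $1-\kappa$, run $\mathcal A$ and use its outcome if it is feasible.
- With probability $\kappa$, choose a uniformly random agent $i$. Then, with probability $K\eta$, rerun $\mathcal A$ until it is infeasible, and give agent $i$ alone her option and payment from that run.

Every agent not served by these rules receives the null option and pays nothing.

The value of $\eta$ need not be known. Given a coin of unknown bias $\eta$ with $K\eta\le1/2$, a linear Bernoulli factory produces a coin of bias exactly $K\eta$ using $O(K)$ expected flips [Hub16]. The rerunning takes at most $K\eta\cdot(1/\eta)=K$ expected runs within its branch. So $\mathsf{Repair}$ runs $\mathcal A$ an expected $O(1+\kappa K)=O(n)$ times.

*Proof of Theorem 1(a) and (b).* The output is always feasible, since $B\ge1$ and so any single option fits.

Let $E$ be any set of option–payment pairs for agent $i$ that excludes $(0,0)$. Its probability under $\mathsf{Repair}(\mathcal A)$ is
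$$(1-\kappa)\Pr_{\mathcal A}[E,\text{ feasible}]+\frac\kappa nK\Pr_{\mathcal A}[E,\text{ infeasible}]=(1-\kappa)\Pr_{\mathcal A}[E].$$
So her expected utility under every report is multiplied by exactly $1-\kappa$. Truthfulness is preserved, and so is ex post individual rationality.

The two mechanisms are within total variation distance $\kappa+\eta\le\delta/50$. Hence $\mathsf{Repair}(\mathcal A)$ is $(\varepsilon,\delta)$-jointly private.

The additional welfare loss is at most $\kappa\,\mathrm{OPT}\le(\xi/B)\mathrm{OPT}$. By Corollaries 15 and 17, it suffices to have $B\ge5\xi/\alpha$. The running time is established in Appendix A. ∎

### 5.2 The Supply Is Optimal

The lower bound and the idea of its proof are due to Huang and Zhu [HZ18]. We include a short version for integral outcomes and expected welfare.

We use the following consequence of Steinke and Ullman [SU16, Theorem 1.1]. Let $\varepsilon\le1$, $\delta\le B^{-2}$ and $\alpha\le1/20$, with $B$ sufficiently large. If an $(\varepsilon,\delta)$-private algorithm estimates the column means of every $B\times d$ binary table with expected average error $\alpha$, then $B=\Omega(\sqrt d/(\alpha\varepsilon))$.

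**Proposition 18.** *Let $\varepsilon,\delta,B$ be as above, and let $\alpha\le1/40$. Suppose an always feasible, $(\varepsilon,\delta)$-jointly private algorithm for $d$-demand allocation with $2d$ goods has expected welfare at least $\mathrm{OPT}-\alpha n$. Then $B=\Omega(\sqrt d/(\alpha\varepsilon))$.*

*Proof.* Given a table $(a_{ij})$, create goods $(j,0)$ and $(j,1)$ for each column $j$, each with supply $B$. Row $i$ becomes an agent who wants exactly the bundle $\{(j,a_{ij}):j\in[d]\}$. Add $B$ flexible agents, who want any bundle containing exactly one good from each pair. All wanted bundles have value $1$. Giving the flexible agents the complements of the rows shows that $\mathrm{OPT}=n=2B$.

Let $s_j$ be the $j$th column sum, and let $f_j$ be the number of flexible agents who receive $(j,1)$. Let $D$ be the number of unserved agents. The supply constraint for $(j,1)$ gives $f_j\le B-s_j+D$. The constraint for $(j,0)$ gives $f_j\ge B-s_j-D$.

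So $1-f_j/B$ estimates the column mean with expected error at most $\mathbb ED/B\le2\alpha$. These estimates depend only on the flexible agents' outputs, so they are differentially private in the table. ∎

## A Exact Sampling in Expected Polynomial Time

An approximate sampler would give only approximate truthfulness, so we show how to sample exactly. We assume unit-cost real arithmetic, including elementary functions and uniform and Gaussian draws. The conversion from rapid mixing to exact sampling follows [GLMP24].

**Lemma 19.** *Let $A\ge k+1$. Suppose $G$ is convex and continuous on $\mathbb R^k_+$, with*
$$G(\lambda)-G(0)\ge\|\lambda\|_1-A,\qquad\|\nabla G(\lambda)\|_1\le A(1+\|\lambda\|_1).$$
*Given evaluations of $G$, one can sample exactly from the density proportional to $e^{-G}$ in expected time $\mathrm{poly}(A)$.*

*Proof.* Divide $[0,D]^k$ into cubes of side $w$, where $D=\Theta(A^2)$ and $1/w=\mathrm{poly}(A)$. Choose these so that $G$ varies by at most $1$ on each cube and $D/2\ge A+k\ln(2/w)$. Let $\nu$ give the lower corner $z$ of each cube probability proportional to $e^{-G(z)}$.

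*Sampling from $\nu$.* For a log-concave, log-Lipschitz function on a cube, the lazy Metropolis walk on such a grid has conductance at least $1/\mathrm{poly}(k,D/w)$ [AK91]. Also $\min\nu\ge e^{-\mathrm{poly}(A)}$. So after $\mathrm{poly}(A,\log(1/\eta))$ steps, the walk's law $\tilde\nu$ satisfies $|\tilde\nu/\nu-1|\le\eta$ everywhere.

Accept the endpoint $z$ with probability $(1-\eta)\nu(z)/\tilde\nu(z)\in[1-2\eta,1]$, and otherwise restart. The result has law exactly $\nu$. The acceptance probability must be computed only when the uniform variable used for the test exceeds $1-2\eta$. It can be computed in time polynomial in the number of grid points and the number of steps. Taking $\eta$ to be a suitable inverse polynomial in the number of grid points makes the expected time $\mathrm{poly}(A)$.

*Sampling from $e^{-G}$.* Draw $z\sim\nu$ and toss a fair coin.

- On heads, propose $\lambda$ uniformly in the cube of $z$, and accept with probability $e^{G(z)-G(\lambda)-1}$.
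- On tails, reject unless $z=0$. If $z=0$, propose $\lambda$ from the density $\chi(\lambda)=2^{-k}e^{-\|\lambda\|_1/2}$. Reject if $\lambda\in[0,D]^k$. Otherwise accept with probability $e^{G(0)-G(\lambda)-1}/(w^k\chi(\lambda))$, which is at most $1$ by the choice of $D$.

In both cases the accepted density is the same multiple of $e^{-G}$. Each trial succeeds with probability at least $e^{-2}/2$, and we repeat until one does. ∎

To apply the lemma, measure prices in units of $\tau$, $1$ and $P$ in Sections 4.1, 4.2 and 4.3, respectively. Then $\pi$ and $\pi_i^\theta$ satisfy its hypotheses with $A=\mathrm{poly}(n,k,\ell,1/\varepsilon)$. The required growth comes from $R$ in Sections 4.1 and 4.3, and from $\beta b'_j\ge1$ in Section 4.2.

For $\pi(\cdot\mid y)$, the bound $A$ is also polynomial in $\|y\|$. Every fixed moment of $\|y\|$ is polynomially bounded, by the third claim of Lemma 3 with $\lambda^\circ=0$. Each evaluation of $G$ takes $n$ demand queries, where a query returns the demanded option and its value.

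Finally, the queries $\varphi$ in Algorithm 3 can be computed deterministically to within $1$ by the ellipsoid method on the dual. Using these approximations at most triples their sensitivity, which affects only the constant $C_1$. It has no effect on truthfulness.
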